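\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The planning problem in Mean Field Games for all growth exponents and measure data}
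\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first order planning problem on the torus, for Hamiltonians with growth $r>1$ and local couplings with growth $q-1>0$. No relation between $q$, $r$ and the dimension is assumed. We show that a weak solution exists for every pair of initial and final probability measures, and that its value function is locally bounded. The solution is unique when the two measures are diffuse, in particular when they are merely summable. An example shows that uniqueness can fail for a Dirac mass. The total cost is finite if and only if both measures have a Riesz potential of order $1/p$ in $L^p$, where $p=1+(q-1)/r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the first order planning problem of mean field game theory,
\begin{equation}\label{mfg}
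\left\{\begin{array}{ll}
-\partial_t u+H(x,\nabla u)=f(x,m) & \text{in } (0,T)\times\T^d,\\
\partial_t m-\nabla\cdot(mD_\xi H(x,\nabla u))=0 & \text{in } (0,T)\times\T^d,\\
m(0)=m_0,\quad m(T)=m_T.
\end{array}\right.
\end{equation}
Here $m_0,m_T\in\sP(\T^d)$ are probability measures, $H$ is convex and grows like $|\xi|^r$, and $f$ increases like $m^{q-1}$, with $q,r>1$. We ask for which exponents and which measures the system has a solution, and when the solution is unique.

System \eqref{mfg} was proposed by P.-L. Lions \cite{Lions} as a variant of the mean field games of \cite{LL}. Each agent pays $L(x,\dot x)+f(x,m)$ per unit time, where $L(x,v)=H^*(x,-v)$. A planner chooses the terminal cost $u(T,\cdot)$ so that the equilibrium carries $m_0$ to $m_T$. With $F(x,m)=\int_0^mf(x,s)\dd s$, the system formally describes the minimizers of
\begin{equation}\label{B}
\cB(m,v)=\int_0^T\!\!\int_{\T^d}\big[mL(x,v)+F(x,m)\big]\dd x\dd t
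\end{equation}
among the solutions of $\partial_tm+\nabla\cdot(mv)=0$ which join $m_0$ to $m_T$.

For smooth positive data, Lions obtained classical solutions by rewriting \eqref{mfg} as an elliptic equation for $u$ in space-time; see also \cite{Mun}. The second order problem is studied in \cite{Por}. For rough data there are two general results. The first is due to Graber, M\'esz\'aros, Silva and Tonon, the second to Orrieri, Porretta and Savar\'e.

\begin{theorem}[{\cite[Theorem 1.3]{GMST}}]\label{thm:GMST}
Assume that $r>d(q-1)$ and $m_0,m_T\in L^1(\T^d)$. Under the structural hypotheses of \cite{GMST}, system \eqref{mfg} has a weak solution of finite cost, and $m$ is unique.
\end{theorem}

\begin{theorem}[\cite{OPS}]\label{thm:OPS}
Assume that $r=2$, and that $m_0,m_T\in L^q(\R^d)$ have finite second moments. Under the structural hypotheses of \cite{OPS}, the problem on $\R^d$ has a weak solution of finite cost, and $m$ is unique.
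\end{theorem}

Relaxing the condition $r>d(q-1)$ is the first open question in \cite[Section 4]{GMST}. No such condition is needed when $u(T)$ is prescribed instead of $m(T)$ \cite{CGPT,GU}, but then the terminal condition is available to control $u$. The only planning result we know that reaches infinite cost is one-dimensional. Cardaliaguet, Mu\~noz and Porretta \cite{CMP} treat $H=\xi^2/2$, $f=m^{q-1}$, a Dirac initial mass and a smooth compactly supported target. For $q\ge3$ they prove uniqueness among solutions which approach a self-similar profile.

Our goal is to treat all exponents and all measures. We regard \eqref{mfg} as a Neumann problem with measure data for Lions' elliptic equation. The statements are modelled on the theory of the $p$-Laplacian with measure data: uniqueness for diffuse measures is the analogue of \cite{BGO}, and Proposition \ref{prop:individual} plays the role of \cite{KKT}. We use the duality method of \cite{Car,CG,GMST}, and the Lagrangian description of solutions as in \cite{OPS}. The main tool is a pointwise bound for subsolutions of the Hamilton--Jacobi equation by a Riesz potential. It refines the averaging over paths in \cite{CG} and the integral estimates of \cite{CGPT}. Local boundedness of $u$ comes from De Giorgi's iteration. Elliptic techniques of this kind were applied to stationary games in \cite{AGDU}, and bounds on $m$ for quadratic Hamiltonians were obtained in \cite{LS}.

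Section \ref{sec:finite} contains the hypotheses, the potential estimate and the case of finite cost. Section \ref{sec:exist} proves estimates independent of the data and deduces existence. Section \ref{sec:unique} deals with uniqueness, and Section \ref{sec:open} lists what remains open.

We now state the results. They hold under Hypotheses (H1)--(H2) below, for weak solutions in the sense of Definition \ref{def:weak}. Set
\[
p=1+\frac{q-1}{r},\qquad I\mu(x)=\int_{\T^d}|x-y|^{\frac1p-d}\dd\mu(y).
\]
We call a measure \emph{diffuse} if it is a countable sum of nonnegative measures $\mu_i$ with $I\mu_i\in L^p(\T^d)$. Every $L^1$ density is diffuse, being a sum of bounded ones. If $r<d(q-1)$, let
\[
\lambda=\frac{d(q-1)-r}{(r-1)d(q-1)+r}.
\]
Otherwise let $\lambda$ be any number in $(0,\frac1{r-1})$. In both cases $0<\lambda<r'-1$, where $s'=s/(s-1)$.

\begin{theorem}[Existence]\label{thm:exist}
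For all $q,r>1$ and all $m_0,m_T\in\sP(\T^d)$, system \eqref{mfg} has a weak solution. After adding a constant to $u$, every weak solution satisfies
\[
|u(t,x)|\le C\,[t(T-t)]^{1-r'}\ \text{ a.e.},\qquad \int_t^{T-t}\!\!\int_{\T^d}\big(m^q+m|\nabla u|^r\big)\le Ct^{-\lambda}\ \text{ for }0<t<T/2,
\]
with $C$ independent of $m_0$ and $m_T$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
{\rm(i)} Let $m_0,m_T$ be diffuse, for instance in $L^1(\T^d)$. Then all weak solutions have the same density $m$, and the same velocity $-D_\xi H(x,\nabla u)$ on $\{m>0\}$. If $H$ is strictly convex in $\xi$, they have the same $\nabla u$ on $\{m>0\}$.

{\rm(ii)} There are $H$, $f$ and $T$, with $d=1$, $r=2$ and $q=5$, for which the problem with $m_0=\delta_0$ and $m_T=1$ has two weak solutions with different densities.
\end{theorem}

\begin{theorem}[Total cost]\label{thm:cost}
Every weak solution satisfies, with values in $(0,\infty]$,
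\[
\frac1C\big(\|Im_0\|_p^p+\|Im_T\|_p^p\big)\le\int_0^T\!\!\int_{\T^d}\big(m+m^q+m|\nabla u|^r\big)\le C\big(\|Im_0\|_p^p+\|Im_T\|_p^p\big).
\]
When these quantities are finite, the solution minimizes \eqref{B}. Otherwise no competitor in \eqref{B} has finite cost.
\end{theorem}

Thus existence and uniqueness for $L^1$ data hold with no restriction on the exponents. The condition $r>d(q-1)$ of Theorem \ref{thm:GMST} is exactly the range in which all $L^1$ data have finite cost. For $r<d(q-1)$, the sharp Lebesgue exponent for finite cost is $dp/(d+1)$, which is smaller than the exponent $q$ in Theorem \ref{thm:OPS}; see Remark \ref{rem:lebesgue}.

\section{Solutions of finite cost via two convex problems in duality}\label{sec:finite}

\subsection{Assumptions}

Let $\T^d=\R^d/\mathbb Z^d$, with distance $|x-y|$, and let $\Omega=(0,T)\times\T^d$. Unless indicated, $\int$ is taken over $\T^d$ and $\iint$ over $\Omega$. The subscript ``loc'' refers to time. We fix $q,r>1$ and assume the following.
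\begin{enumerate}
\item[(H1)] $H:\T^d\times\R^d\to\R$ is continuous, convex and differentiable in $\xi$, $D_\xi H$ is continuous, and
\[C^{-1}|\xi|^r-C\le H(x,\xi)\le C|\xi|^r+C.\]
\item[(H2)] $f:\T^d\times[0,\infty)\to\R$ is continuous, strictly increasing in $m$, and
\[C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C.\]
\end{enumerate}
Constants $c,C>0$ may depend on $d,T,q,r,\lambda,H,f$, but not on $m_0,m_T$. We write $a\asymp b$ for $ca\le b\le Ca$.

Replacing $(H,f,u)$ by $(H-f(x,0)-\Lambda,\ f-f(x,0),\ u-\Lambda t)$ affects neither Definition \ref{def:weak} nor the theorems. Choosing $\Lambda$ large, we may therefore assume $f(x,0)=0$ and $H(x,0)\le-1$. Then $L(x,v)=\sup_\xi\{-v\cdot\xi-H(x,\xi)\}$ satisfies
\begin{equation}\label{norm}
L(x,v)\asymp1+|v|^{r'},\qquad L(x,v)+f(x,m)\asymp1+m^{q-1}+|v|^{r'}.
\end{equation}
We set $F^*(x,a)=\sup_{m\ge0}\{am-F(x,m)\}$, which vanishes exactly for $a\le0$. We record that
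\[
\theta:=\frac{q'}{p'}=\frac q{q+r-1}<1,\qquad \frac{p'}p=\frac r{q-1},\qquad p'-q'=\frac{r-1}{q-1}.
\]

Two elementary facts will be used repeatedly. First, $(u,m)\mapsto(-u(T-t),m(T-t))$ maps the problem to the one with Hamiltonian $H(x,-\xi)$; we call this \emph{time reversal}. Second, if $y,g\in L^1_\loc$ are functions of time with $y'\ge g$ in distributions, then
\begin{equation}\label{chain}
(\Theta(y))'\ge\Theta'(y)\,g
\end{equation}
for every nondecreasing Lipschitz $\Theta\in C^1$, as one sees by mollification. By approximation this also holds for the truncation of $y$ to an interval $[a,b]$, possibly unbounded, with $\Theta'=\one_{(a,b)}$.

\subsection{Weak solutions}

A \emph{flow} is a pair $(m,v)$ with $m\ge0$ such that
\[
e:=m+m^q+m|v|^{r'}\in L^1_\loc(\Omega),\qquad \partial_tm+\nabla\cdot(mv)=0\ \text{ in distributions}.
\]
We use the narrowly continuous representative of $t\mapsto m(t)$. A flow has \emph{finite cost} if $e\in L^1(\Omega)$; in that case $m(0)$ and $m(T)$ are well-defined measures. Note that $\cB(m,v)\asymp\iint e$. By Young's inequality,
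\begin{equation}\label{kappa}
|mv|^\kappa\le e,\qquad\text{where}\quad\frac1\kappa=\frac1{r'}+\frac1{rq}=1-\frac1{rq'}.
\end{equation}
A \emph{subsolution} is a pair $(\varphi,\alpha)$ with $\varphi,\alpha\in L^{q'}_\loc$, $\nabla\varphi\in L^r_\loc$, $\alpha\ge0$, and $-\partial_t\varphi+H(x,\nabla\varphi)\le\alpha$ in distributions.

\begin{definition}\label{def:weak}
Let $v=-D_\xi H(x,\nabla u)$. The pair $(u,m)$ is a weak solution of \eqref{mfg} if
\begin{itemize}
\item[(i)] $(u,f(x,m))$ is a subsolution;
\item[(ii)] $(m,v)$ is a flow, and $m(t)$ converges narrowly to $m_0$ as $t\to0$ and to $m_T$ as $t\to T$;
\item[(iii)] $\displaystyle\frac{\dd}{\dd t}\int um=-\int m\big(L(x,v)+f(x,m)\big)$ in distributions on $(0,T)$.
\end{itemize}
\end{definition}

By convexity and (H1) we have $1+|v|^{r'}\asymp1+|\nabla u|^r$, so $e\asymp m+m^q+m|\nabla u|^r$.

\begin{remark}
This is the local-in-time form of \cite[Definition 2.5]{GMST}. A solution in the sense of that paper satisfies (iii), because its global energy identity forces equality in both inequalities of \cite[Lemma 2.4]{GMST}. Localizing is unavoidable, by Theorem \ref{thm:cost}.
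\end{remark}

\subsection{A potential estimate for subsolutions}

Let $Q_\ell(x)$ be the cube with centre $x$ and side $\ell\le1$. Let $M$ be the centred maximal operator over cubes, acting on periodic functions of $x$. Put
\[
I_\ell G(x)=\int_{Q_\ell(0)}|y|^{\frac1p-d}G(x+y)\dd y,\qquad\text{so that}\quad I_1=I,\quad\|I_\ell G\|_{p'}\le C\ell^{1/p}\|G\|_{p'}.
\]
On a time interval $J$ we consider the inequality
\begin{equation}\label{hom}
-\partial_t\varphi+c_0|\nabla\varphi|^r\le\beta,\qquad 0\le\beta\in L^{q'}(J\times\T^d),
\end{equation}
where $\varphi\in L^1_\loc$, $\nabla\varphi\in L^r_\loc$, and $c_0>0$ is a structural constant. A subsolution satisfies it locally with $\beta=\alpha+C$. The mean $\bar\varphi(t)=\int\varphi(t)$ satisfies $\bar\varphi'\ge-\int\beta$, and we take it right-continuous.

\begin{lemma}\label{lem:pot}
Assume \eqref{hom}. There is $G\ge0$ on $\T^d$, with $\|G\|_{p'}\le C\|\beta\|_{q'}^\theta$, such that for each $\ell\in(0,1]$, for a.e.\ $(t,x)$, and for all $h>0$ with $[t,t+h]\subset J$,
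\begin{equation}\label{pot}
\varphi(t,x)\le\esssup_{t<s<t+h}\ \max_y\fint_{Q_\ell(y)}\varphi(s)+Ch^{1-r'}+CI_\ell G(x).
\end{equation}
The constant does not depend on $J$. If $\varphi\in C^1(\bar J\times\T^d)$, then \eqref{pot} holds for all $x$ and all $[t,t+h]\subset\bar J$.
\end{lemma}

\begin{proof}
Let $b(y)=\|\beta(\cdot,y)\|_{L^{q'}(J)}$ and $G=(Mb)^\theta$. The bound on $G$ follows from the maximal theorem, since $\theta p'=q'$.

Suppose first that $\varphi$ is $C^1$. We spread a unit mass from $x$ over larger and larger cubes, at a speed adapted to $b$. Put $\ell_j=2^{-j}\ell$ and $b_j=\fint_{Q_{\ell_j}(x)}b$. Let $\tau_j^*\in(0,\infty]$ be the value of $\tau$ at which $\ell_j^{r'}\tau^{1-r'}=\tau^{1/q}b_j$; the common value is $\ell_j^{1/p}b_j^\theta$. Set
\[
\tau_j=\min\{\tau_j^*,2^{-j-1}h\},\qquad t_j=t+\sum_{i\ge j}\tau_i .
\]
Let $s(\cdot)$ be piecewise affine with $s(t_j)=\ell_j$, and let $\Phi(\tau)=\int_{Q_1(0)}\varphi(\tau,x+s(\tau)z)\dd z$. By \eqref{hom} and Young's inequality,
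\[
\Phi'(\tau)\ge-C|s'(\tau)|^{r'}-\fint_{Q_{s(\tau)}(x)}\beta(\tau).
\]
Integrating, and using H\"older's inequality in time and then $\tau_j\le\tau_j^*$, we get
\[
\Phi(t_{j+1})-\Phi(t_j)\le C\ell_j^{r'}\tau_j^{1-r'}+2^d\tau_j^{1/q}b_j\le C\ell_j^{r'}\tau_j^{1-r'}\le C\big(2^{-j}h^{1-r'}+\ell_j^{1/p}b_j^\theta\big).
\]
We have $b_j\le2^dMb$ throughout $Q_{\ell_j}(x)$, so $b_j^\theta\le C\fint_{Q_{\ell_j}(x)}G$. Also $\sum_j\ell_j^{1/p}\fint_{Q_{\ell_j}(x)}G\le CI_\ell G(x)$. Summing over $j\ge0$ gives \eqref{pot}, since $\Phi(t_j)\to\varphi(t,x)$ and $t_0\le t+h$.

In general, mollify $\varphi$ and $\beta$ with a product kernel which uses only the times in $(t,t+\e)$. Inequality \eqref{hom} is preserved by convexity. The argument above applies with $h/2$ in place of $h$, and with the spatial mollification $b_\e$ of $b$ in place of $b$. Since $(Mb_\e)^\theta\to G$ in $L^{p'}$, we can let $\e\to0$.
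\end{proof}

If $J\subset(0,T)$, the case $\ell=1$ and time reversal give
\begin{equation}\label{two}
\begin{aligned}
\varphi(t,x)&\le\bar\varphi(t+h)+C\big(h^{1-r'}+\|\beta\|_{q'}+IG(x)\big),\\
\varphi(t,x)&\ge\bar\varphi(t-h)-C\big(h^{1-r'}+\|\beta\|_{q'}+IG(x)\big).
\end{aligned}
\end{equation}
We integrate these against measures $\mu\ge0$ by means of
\begin{equation}\label{pair}
\int IG\dd\mu=\int G\,I\mu\le C\|\beta\|_{q'}^\theta\|I\mu\|_p .
\end{equation}

\begin{corollary}\label{cor:FK}
Assume \eqref{hom}. Suppose that $\varphi\ge0$ has compact support in time, and that $|\{\varphi(t)>0\}|\le V\le\frac12$ for a.e.\ $t$. Then
\[X:=\esssup_t\|\varphi(t)\|_{p'}\le CV^{\frac1{pd}}\|\beta\|_{q'}^\theta.\]
\end{corollary}

\begin{proof}
Extend $\varphi$ and $\beta$ by zero to $J=\R$. The case $\ell=1$ of \eqref{pot} shows that $X<\infty$. Now take $\ell^d=2V$ and let $h\to\infty$. The averages in \eqref{pot} are at most $\ell^{-d}V^{1/p}X$. Taking the $L^{p'}$ norm over $\{\varphi(t)>0\}$ yields $X\le\frac12X+C\ell^{1/p}\|G\|_{p'}$.
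\end{proof}

\subsection{The duality gap}

For a subsolution $(\varphi,\alpha)$ and a flow $(m,v)$, put
\[R_\varphi=H(x,\nabla\varphi)+L(x,v)+v\cdot\nabla\varphi\ge0.\]
It vanishes exactly where $v=-D_\xi H(x,\nabla\varphi)$. The next lemma is a local version of \cite[Lemma 2.4]{GMST}.

\begin{lemma}\label{lem:ibp}
We have $mR_\varphi\in L^1_\loc$ and, in distributions,
\[\frac{\dd}{\dd t}\int\varphi m\ge\int m\big(R_\varphi-L(x,v)-\alpha\big).\]
\end{lemma}

\begin{proof}
Mollify $m$ and $mv$ in $(t,x)$ with a kernel $\rho_\e$, and call the results $m_\e$ and $m_\e v_\e$. Let $0\le\zeta\in C_c^\infty(0,T)$. We test the subsolution inequality with $\zeta m_\e$ and use the continuity equation:
\[
\iint\zeta'\varphi m_\e+\iint\zeta m_\e\big(H(x,\nabla\varphi)+L(x,v_\e)+v_\e\cdot\nabla\varphi\big)\le\iint\zeta m_\e\big(L(x,v_\e)+\alpha\big).
\]
As $\e\to0$, $m_\e\to m$ in $L^q_\loc$ and a.e., and $v_\e\to v$ a.e.\ on $\{m>0\}$. By Jensen's inequality, $m_\e L(x,v_\e)\le C(m+m|v|^{r'})*\rho_\e$. This majorant converges in $L^1_\loc$ and a.e., and its limit vanishes on $\{m=0\}$. So the right side converges by dominated convergence. Fatou's lemma handles the second term on the left.
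\end{proof}

For $0\le\zeta\in C_c^\infty(0,T)$ define
\[
\cG_\zeta(\varphi,\alpha;m,v)=\iint\zeta\big[mL(x,v)+F(x,m)+F^*(x,\alpha)\big]-\iint\zeta'\varphi m .
\]
By Lemma \ref{lem:ibp},
\[\cG_\zeta\ge\iint\zeta\,\big[mR_\varphi+F(x,m)+F^*(x,\alpha)-\alpha m\big]\ge0.\]
Hence $\cG_\zeta=0$ for all $\zeta$ if and only if $\alpha=f(x,m)$ a.e., $v=-D_\xi H(x,\nabla\varphi)$ on $\{m>0\}$, and $(\varphi,m)$ satisfies Definition \ref{def:weak}(iii).

\begin{lemma}\label{lem:comp}
Let $(u_n,\alpha_n)$ be subsolutions and let $(m_n,v_n)$ be flows. Suppose that $\bar u_n$, $\alpha_n$ and $e_n$ are bounded in $L^\infty_\loc$, $L^{q'}_\loc$ and $L^1_\loc$ respectively, and that $\cG_\zeta(u_n,\alpha_n;m_n,v_n)\to0$ for all $\zeta$. Then, along a subsequence, $u_n\to u$ in $L^{q'}_\loc$ and $(m_n,m_nv_n)\rightharpoonup(m,mv)$ in $L^q_\loc\times L^\kappa_\loc$. The limit satisfies Definition \ref{def:weak}, except possibly for the endpoint conditions.
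\end{lemma}

\begin{proof}
By \eqref{two}, $u_n$ is bounded in $L^\infty_\loc(0,T;L^{p'})$. The measures $\partial_tu_n+\alpha_n+C\ge c_0|\nabla u_n|^r$ have locally bounded mass, because $\bar u_n$ is locally bounded. So $u_n$ is bounded in $BV_\loc$, and $\nabla u_n$ in $L^r_\loc$. Since $p'>q'$, a subsequence converges strongly in $L^{q'}_\loc$.

Extract weak limits of $\alpha_n$, $m_n$ and $m_nv_n$, using \eqref{kappa}. By convexity the limits are a subsolution and a flow. The first integral in $\cG_\zeta$ is convex and weakly lower semicontinuous in $(m,mv,\alpha)$, and the second integral converges. Thus $\cG_\zeta=0$ in the limit.
\end{proof}

\subsection{The measures that can be joined at finite cost}

\begin{proposition}\label{prop:suff}
If $Im_0,Im_T\in L^p$, then \eqref{mfg} has a weak solution which minimizes $\cB$, and
\[\iint e\le C\big(\|Im_0\|_p^p+\|Im_T\|_p^p\big).\]
\end{proposition}

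\begin{proof}
For $\varphi\in C^1(\bar\Omega)$ put $\alpha=(-\partial_t\varphi+H(x,\nabla\varphi))_+$ and
\[
\cA(\varphi)=\iint F^*(x,\alpha)+\int\varphi(T)\dd m_T-\int\varphi(0)\dd m_0 .
\]
Let $N=\|Im_0\|_p^p+\|Im_T\|_p^p$, and note that $N\ge c$. By \eqref{two}, \eqref{pair} and Young's inequality,
\begin{equation}\label{coer}
\cA(\varphi)\ge c\|\alpha\|_{q'}^{q'}+\bar\varphi(T-h)-\bar\varphi(h)-Ch^{1-r'}-CN\qquad\text{for }0<h\le T/2.
\end{equation}
Taking $h=T/2$ gives $\inf\cA\ge-CN$.

The Fenchel--Rockafellar theorem now gives a flow $(m,v)$ from $m_0$ to $m_T$ with $\cB(m,v)=\min\cB=-\inf\cA$. This is the computation in \cite[Lemma 2.1 and Remark 2.2]{GMST}. It is valid for arbitrary probability measures, and uses $r>d(q-1)$ only to show that $\inf\cA$ is finite.

Let $u_n$ be a minimizing sequence for $\cA$ with $\bar u_n(T/2)=0$. By \eqref{coer}, $\alpha_n$ is bounded in $L^{q'}$, and $\bar u_n(T-h)-\bar u_n(h)$ is bounded above for each $h$. Also $\bar u_n(s)-\bar u_n(s')$ is bounded above for $s<s'$. Hence $\bar u_n$ is locally bounded. The function
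\[
g_n=mL(x,v)+F(x,m)+F^*(x,\alpha_n)+m(\partial_tu_n+v\cdot\nabla u_n)
\]
is nonnegative, and $\iint g_n=\cA(u_n)+\cB(m,v)\to0$. Therefore $\cG_\zeta(u_n,\alpha_n;m,v)=\iint\zeta g_n\to0$, and Lemma \ref{lem:comp} applies.
\end{proof}

For the converse we use the Muckenhoupt--Wheeden inequality \cite{MW}: for measures $\mu\ge0$ on $\T^d$,
\begin{equation}\label{MW}
\|I\mu\|_p\le C\Big\|\sup_{0<s\le1}s^{\frac1p-d}\mu(Q_s(\cdot))\Big\|_p .
\end{equation}
This is the local form in \cite[Theorem 3.6.2]{AH}, applied to the periodic lift of $\mu$ restricted to a large cube.

\begin{proposition}\label{prop:nec}
A flow of unit mass and finite cost satisfies $\|Im(0)\|_p^p+\|Im(T)\|_p^p\le C\iint e$.
\end{proposition}

\begin{proof}
Let $\mu=m(0)$ and $w=mv$, and put
\[a(x)=\|Mm(\cdot,x)\|_{L^q(0,T)},\qquad b(x)=\|M|w|(\cdot,x)\|_{L^\kappa(0,T)}.\]
Testing the continuity equation with a bump function at scale $s$ gives, for a.e.\ $t$,
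\[
s^{-d}\mu(Q_s(x))\le C\,Mm(t,x)+Cs^{-1}\int_0^tM|w|(t',x)\dd t' .
\]
Averaging over $t\in(0,\tau)$ bounds the left side by $C\tau^{-1/q}a+Cs^{-1}\tau^{1/(rq')}b$. Since $\frac1q+\frac1{rq'}=\frac pq$, the choice $\tau=\min\{T,(sa/b)^{q/p}\}$ yields
\[s^{\frac1p-d}\mu(Q_s(x))\le C\big(a+a^{1/p'}b^{1/p}\big)(x).\]
Now $p<q$, $\frac{p-1}q+\frac1\kappa=1$ and $\iint e\ge T$. By the maximal theorem and \eqref{kappa},
\[
\int\big(a^p+a^{p-1}b\big)\le\|a\|_q^p+\|a\|_q^{p-1}\|b\|_\kappa\le C\iint e .
\]
We conclude by \eqref{MW} and time reversal.
\end{proof}

\begin{remark}\label{rem:lebesgue}
There are three regimes.
\begin{itemize}
\item If $r>d(q-1)$, the kernel of $I$ is in $L^p$, so all measures have finite cost.
\item If $r=d(q-1)$, then $I$ maps $L^s$ to $L^p$ for every $s>1$. However, the $L^1$ density $\mu=c|x|^{-d}(\log\frac{2d}{|x|})^{-1-1/p}$ has $I\mu\ge c|x|^{-d/p}(\log\frac{2d}{|x|})^{-1/p}\notin L^p$.
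\item If $r<d(q-1)$, then $s_*=\frac{dp}{d+1}\in(1,q)$, and $I:L^{s_*}\to L^p$ by the Hardy--Littlewood--Sobolev inequality. The density $\mu=c|x|^{-d/s_*}$ lies in $L^s$ for all $s<s_*$, and $I\mu\ge c|x|^{-d/p}\notin L^p$.
\end{itemize}
In the language of potential theory, $I\mu\in L^p$ means $\mu\in W^{-1/p,p}$. The diffuse measures are those which vanish on sets of zero Bessel capacity $C_{1/p,p'}$ \cite{FP,AH}. We do not use these two descriptions.
\end{remark}

\section{Universal estimates and existence for arbitrary measures}\label{sec:exist}

From now on weak solutions are normalized by $\bar u(T/2)=0$.

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
Every weak solution satisfies, for $0<t\le T/4$,
\[
E(t):=\int_t^{T-t}\!\!\int e\le Ct^{-\lambda},\qquad\esssup_{t<s<T-t}\|u(s)\|_{p'}\le Ct^{1-r'}.
\]
Moreover $\iint m|v|^{s_0}\le C$ for any fixed $s_0$ with $1<s_0<r'/(1+\lambda)$.
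\end{proposition}

\begin{proof}
Let $\sigma=1+1/\lambda>r$, and define $s\in(1,q)$ by $s'=p\sigma/(q-1)$. If $r<d(q-1)$, then $s=s_*$. In all cases $I:L^s\to L^p$ by Remark \ref{rem:lebesgue}. Interpolating between $L^1$ and $L^q$, we get
\[
\|Im(t)\|_p^p\le C\Big(\int m(t)^q\Big)^{1/\sigma}.
\]
By Definition \ref{def:weak}(iii) and \eqref{norm}, for a.e.\ $t<T/4$,
\[cE(t)\le\int u(t)m(t)-\int u(T-t)m(T-t).\]
For rational $t_1<t$, the function $u$ satisfies \eqref{hom} on $(t_1,T-t_1)$ with $\beta=C(1+m^{q-1})$, and $\|\beta\|_{q'}^{q'}\le CE(t_1)$. Apply \eqref{two} and \eqref{pair}, and let $t_1\uparrow t$. For a.e.\ $t<T/4$ and all $0<h\le T/2-t$ we obtain
\begin{equation}\label{ode}
cE(t)+\bar u(T-t-h)-\bar u(t+h)\le C\Big(h^{1-r'}+E(t)^{1/q'}+E(t)^{1/p'}|E'(t)|^{\frac1{p\sigma}}\Big).
\end{equation}

For $h=T/2-t$ the means cancel. So there is a constant $E_0$ such that $-E'\ge cE^\sigma$ wherever $E\ge E_0$. If $E(t)>E_0$, this holds on all of $(0,t)$, because $E$ is nonincreasing. Integration then gives $E(t)^{1-\sigma}\ge ct$. This proves $E(t)\le Ct^{-\lambda}$.

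Given $t\le T/4$, choose $t_0\in(t/4,t/2)$ at which \eqref{ode} holds and $|E'(t_0)|\le Ct^{-1-\lambda}$. Take $h=t-t_0$. Since $(1+\lambda)/\sigma=\lambda<r'-1$, we find $\bar u(T-t)-\bar u(t)\le Ct^{1-r'}$. We also have $\bar u(s_1)\le\bar u(s_2)+CE(t/2)^{1/q'}$ for $t\le s_1<s_2\le T-t$. Hence $|\bar u|\le Ct^{1-r'}$ on $[t,T-t]$. The $L^{p'}$ bound follows from \eqref{two} with $h=t/2$.

Finally, H\"older's inequality gives $\int_t^{2t}\!\int m|v|^{s_0}\le Ct^{1-s_0(1+\lambda)/r'}$. This is summable over dyadic $t$, and the same holds near $T$.
\end{proof}

\begin{remark}
The exponent $\lambda$ is optimal when $r<d(q-1)$. Indeed, the last computation with $s_0=1$ gives $\int_0^t\!\int m|v|\le Ct^{1/r-\lambda/r'}$. If $m_0=\delta_0$, half of the mass of $m(t)$ thus lies in a ball of radius $Ct^{1/r-\lambda/r'}$. It follows that $E(t)\ge ct^{1-d(q-1)(1/r-\lambda/r')}=ct^{-\lambda}$.
\end{remark}

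\subsection{Stability and existence}

\begin{corollary}\label{cor:stab}
Let $(u_n,m_n)$ be weak solutions whose data converge narrowly to $(m_0,m_T)$. Then a subsequence converges to a weak solution with data $(m_0,m_T)$, and $m_n(t)\to m(t)$ narrowly for every $t$. In particular, a weak solution exists for all $m_0,m_T\in\sP(\T^d)$.
\end{corollary}

\begin{proof}
The gaps $\cG_\zeta$ vanish, and Proposition \ref{prop:energy} supplies the bounds needed in Lemma \ref{lem:comp}. The bound on $\iint m_n|v_n|^{s_0}$ makes the curves $m_n$ uniformly H\"older continuous on $[0,T]$ in the $1$-Wasserstein distance. So they converge uniformly, and the endpoint conditions pass to the limit. For existence, approximate $m_0$ and $m_T$ by bounded densities and use Proposition \ref{prop:suff}.
\end{proof}

\subsection{Trajectories}

Let $(u,m)$ be a weak solution. Since $\iint m|v|^{s_0}<\infty$, the superposition principle \cite[Theorem 8.2.1]{AGS} applies. It gives a probability measure $\eta$ on $\Gamma=C([0,T];\T^d)$, concentrated on absolutely continuous solutions of $\dot\gamma=v(t,\gamma)$, under which $\gamma(t)$ has law $m(t)$ for every $t$.

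As $m$ is a density, $\eta$-a.e.\ curve spends zero time in any given null subset of $\Omega$. Limits in time are understood outside null sets. We abbreviate $L=L(x,v)$ and $f=f(x,m)$.

\begin{lemma}\label{lem:paths}
Let $(\varphi,\alpha)$ be any subsolution. For $\eta$-a.e.\ $\gamma$, in distributions on $(0,T)$,
\begin{equation}\label{paths}
\frac{\dd}{\dd t}\varphi(t,\gamma(t))\ge(R_\varphi-L-\alpha)(t,\gamma(t)),\qquad\frac{\dd}{\dd t}u(t,\gamma(t))=-(L+f)(t,\gamma(t)).
\end{equation}
Consequently,
\begin{equation}\label{trunc}
\iint_{\{|u|<k\}}e\le Ck\qquad\text{for all }k>0.
\end{equation}
\end{lemma}

\begin{proof}
For a Borel set $B\subset\Gamma$, the time marginals $m_B\le m$ of $\eta|_B$ form a flow with velocity $v$. By Lemma \ref{lem:ibp}, the $\eta$-integrable function
\[
\gamma\mapsto\int_0^T\big[\zeta(L+\alpha-R_\varphi)-\zeta'\varphi\big](t,\gamma(t))\dd t
\]
has nonnegative integral over every $B$. Hence it is nonnegative a.e. Letting $\zeta\ge0$ run through a countable dense family proves the inequality. For $(\varphi,\alpha)=(u,f)$ the integral over $\Gamma$ is zero by Definition \ref{def:weak}(iii), which gives the equality. Thus each agent pays at most $2k$ while $|u|<k$, and \eqref{trunc} follows from \eqref{norm}.
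\end{proof}

\subsection{Local boundedness}

The next lemma allows the level to depend on $x$. This will serve to localize in space in Section \ref{sec:unique}.

\begin{lemma}\label{lem:DG}
There is $\e_0>0$ with the following property. Let $(u,m)$ be a weak solution and let $[t_0-2h,t_0+2h]\subset(0,T)$. Let $k\ge1$ and $\ell\in(0,1]$ satisfy $\ell^r\le k^{r-1}h$. Let $\Psi\ge k$ be a Lipschitz function on $\T^d$ with $|\nabla\Psi|^r\le\Psi/h$. If
\[
\esssup_{|t-t_0|<2h}\|(u(t)-\Psi/2)_+\|_{p'}\le\e_0k\ell^{d/p'},
\]
then $u\le\Psi$ a.e.\ on $(t_0-h,t_0+h)\times\T^d$.
\end{lemma}

\begin{proof}
Define
\[
\varphi_j=\big(u-(1-2^{-j-1})\Psi\big)_+,\qquad J_j=\{|t-t_0|<(1+2^{-j})h\},\qquad Z_j=\esssup_{J_j}\|\varphi_j(t)\|_{p'}.
\]
Fix $j$, and put $\varphi=\varphi_{j+1}$ and $P=\{\varphi>0\}$. Let $\psi\in C_c^1(J_j)$ satisfy $0\le\psi\le1$, $\psi=1$ on $J_{j+1}$ and $|\psi'|\le C2^j/h$.

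\emph{Step 1. A Caccioppoli inequality.} By \eqref{paths}, \eqref{norm} and Young's inequality, along $\eta$-a.e.\ curve we have
\[\frac{\dd}{\dd t}\varphi(t,\gamma(t))\le\big(-cm^{q-1}+C|\nabla\Psi|^r\big)\one_P.\]
Multiplying by $\psi^{q'}$ and integrating in $t$ and $\eta$ gives
\[
\iint_P\psi^{q'}m^q\le C\iint_P\psi^{q'-1}m\,\big(|\psi'|\varphi+|\nabla\Psi|^r\big).
\]
By Young's inequality, the left side is therefore at most $C\int_{J_j}\!\int\one_P(|\psi'|\varphi+|\nabla\Psi|^r)^{q'}$.

\emph{Step 2. The Hamilton--Jacobi inequality.} Apply \eqref{chain} for a.e.\ $x$, and use $\psi^r\le\psi$. We find that $\psi\varphi$ satisfies \eqref{hom} with
\[\beta=|\psi'|\varphi+C\psi\big(1+m^{q-1}+|\nabla\Psi|^r\big)\one_P.\]
On $P$ we have $k\le\Psi\le2^{j+2}\varphi_j$. Also $1+|\nabla\Psi|^r\le C\Psi/h$. Together with Step 1 this gives
\[
\|\beta\|_{q'}^{q'}\le C2^{Cj}h^{-q'}\int_{J_j}\!\int\one_P\,\varphi_j^{q'}\le C2^{Cj}h^{1-q'}k^{q'-p'}Z_j^{p'}\le C2^{Cj}\ell^{-p'/p}Z_j^{p'}.
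\]
The last step uses $h^{1-q'}k^{q'-p'}=(k^{r-1}h)^{-1/(q-1)}$.

\emph{Step 3. Iteration.} Let $z_j=Z_j/(k\ell^{d/p'})$. By Chebyshev's inequality, $|\{\varphi(t)>0\}|\le\ell^d(2^{j+2}z_j)^{p'}$ on $J_j$. If $2^{j+2}z_j\le\frac12$, then Corollary \ref{cor:FK} applies to $\psi\varphi$, and the powers of $\ell$ cancel:
\[
z_{j+1}\le C_1B^jz_j^{1+\delta},\qquad\delta=\frac{p'}{pd}.
\]
Here $B$ and $C_1$ are constants, and we may assume $B^{1/\delta}\ge2$. Take $\e_0=\min\{\frac18,(C_1B^{1/\delta})^{-1/\delta}\}$. By induction $z_j\le B^{-j/\delta}z_0$, which also preserves the condition $2^{j+2}z_j\le\frac12$. So $Z_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Only the pointwise bound remains. Given $t_0$, let $t=\min\{t_0,T-t_0,T/4\}$. Apply Lemma \ref{lem:DG} with $h=t/4$, $\ell=1$ and $\Psi=k=Kt^{1-r'}$. By Proposition \ref{prop:energy}, its hypotheses hold for a large constant $K$. The lower bound follows by time reversal.
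\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{The cost of a single agent}

Let $\mathsf c(\gamma)=\int_0^T(L+f)(t,\gamma(t))\dd t$. Its mean is comparable to the total cost, which may be infinite.

\begin{proposition}\label{prop:individual}
Let $(u,m)$ be a weak solution. Then $\mathsf c<\infty$ holds $\eta$-a.e.\ if and only if $m_0$ and $m_T$ are diffuse.
\end{proposition}

\begin{proof}
For $B=\{n-1\le\mathsf c<n\}$, the flow $(m_B,v)$ has finite cost, by \eqref{norm} and $m_B\le m$. So Proposition \ref{prop:nec} gives the ``only if'' part. For the converse, by time reversal it is enough to show that the cost on $(0,T/2)$ is finite a.e.\ when $m_0$ is diffuse.

\emph{Step 1. High level sets of $u$ are thin at $m_0$-a.e.\ point.} Let
\[
\omega_k(x)=\sup_{0<\ell\le1}\ \esssup_{0<t<T/2}\ \ell^{-d}\,\big|Q_\ell(x)\cap\{u(t)>k\}\big|,
\]
which is nonincreasing in $k$. For $k\ge1$, the function $\min\{u_+,k\}$ satisfies \eqref{hom} on $(0,T)$ with $\beta=C(1+m^{q-1})\one_{\{0<u<k\}}$. By \eqref{trunc}, $\|\beta\|_{q'}^{q'}\le Ck$. Since $u$ is bounded near $t=3T/4$, \eqref{two} gives
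\[
\min\{u_+,k\}\le C\big(k^{1/q'}+IG_k\big)\ \text{ on }(0,T/2)\times\T^d,\qquad\|G_k\|_{p'}\le Ck^{1/p'}.
\]
The average of $|\cdot-z|^{\frac1p-d}$ over $Q_\ell(x)$ is at most $C|x-z|^{\frac1p-d}$. Hence
\[\omega_k(x)\le C\big(k^{-1/q}+k^{-1}IG_k(x)\big).\]
If $I\mu\in L^p$, then $\int k^{-1}IG_k\dd\mu\le Ck^{-1/p}\|I\mu\|_p$, which is summable over $k=2^j$. So $\omega_k\to0$ holds $\mu$-a.e. As $m_0$ is diffuse, it holds $m_0$-a.e.

\emph{Step 2. A bound near such a point.} Suppose that $\omega_k(x)\to0$, and let $A\in(0,1]$. We claim that for some $K=K(x,A)$,
\begin{equation}\label{nontan}
u(t,y)\le K+A|y-x|^{r'}t^{1-r'}\qquad\text{a.e.\ in }(0,T/2)\times\T^d.
\end{equation}
Take $K\ge8$ so large that $u\le K/2$ for $T/4\le t\le T/2$. A further condition on $K$ appears below. For $\delta>0$ set
\[
W(t,y)=K+A|y-x|^{r'}t^{1-r'}+\delta t^{-r'},\qquad S=\esssup_{(0,T/2)\times\T^d}u/W .
\]
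By Theorem \ref{thm:exist}, $S<\infty$. It suffices to show $S\le1$ and let $\delta\to0$.

Suppose that $S>1$. Choose a Lebesgue point $(t_0,y_0)$ of $u$ with $u(t_0,y_0)>SW_0/2$, where $W_0=W(t_0,y_0)$. We may take $t_0<T/4$. Put
\[
k=SW_0/4,\qquad\ell_0=\min\big\{1,(W_0t_0^{r'-1}/A)^{1/r'}\big\},\qquad\varrho(y)=|y-y_0|^{r'}\ell_0^{-r'}.
\]
Then $|y_0-x|\le C\ell_0$. For $|t-t_0|<t_0/2$ we have
\[
u\le SW\le CS\big(W_0+A|y-y_0|^{r'}t_0^{1-r'}\big)\le C_1k(1+\varrho).
\]
Let $\Psi=k(1+4C_1\varrho)$. For these times $u-\Psi/2\le C_1k(1-\varrho)$. Moreover $u>\Psi/2$ forces $u>K/8$. So $(u(t)-\Psi/2)_+$ is at most $C_1k$, and is supported in $\{u(t)>K/8\}\cap\{|y-x|\le C\ell_0\}$. Thus
\begin{equation}\label{small}
\|(u(t)-\Psi/2)_+\|_{p'}\le Ck\big(\omega_{K/8}(x)\,\ell_0^d\big)^{1/p'}.
\end{equation}

Next, $|\nabla\Psi|^r\le C_2k^{r-1}\ell_0^{-r}\Psi$. Hence $|\nabla\Psi|^r\le\Psi/h$ for
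\[h=\min\{t_0/4,\ \ell_0^rk^{1-r}/C_2\}.\]
Since $\ell_0^r\le(4k)^{r-1}t_0A^{1-r}$, the number $\ell=c_1A^{1/r'}\ell_0$ satisfies $\ell\le1$ and $\ell^r\le k^{r-1}h$ for a small constant $c_1$. By \eqref{small}, Lemma \ref{lem:DG} applies as soon as $\omega_{K/8}(x)\le cA^{d/r'}$. This is the remaining condition on $K$, and it does not involve $\delta$. The lemma gives $u(t_0,y_0)\le\Psi(y_0)=SW_0/4$, a contradiction. This proves \eqref{nontan}.

\emph{Step 3. Conclusion.} Let
\[Y(t)=1+\int_t^{T/2}(L+f)(s,\gamma(s))\dd s,\]
and fix $\lambda_1\in(\lambda,r'-1)$. Since $\int Y(t)\dd\eta\le Ct^{-\lambda}$, the series $\sum_{j\ge1}2^{-j\lambda_1}Y(2^{-j}T)$ converges for $\eta$-a.e.\ $\gamma$. For such $\gamma$ and every $\delta>0$,
\[
\Sigma_\delta:=\sup_{0<t\le T/2}\frac{Y(t)}{1+\delta t^{-\lambda_1}}<\infty .
\]
Put $x=\gamma(0)$. H\"older's inequality on dyadic intervals gives
\[|\gamma(t)-x|\le C\sum_{j\ge0}(2^{-j}t)^{1/r}\,Y(2^{-j-1}t)^{1/r'}.\]
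As $\lambda_1/r'<1/r$, it follows that
\[
|\gamma(t)-x|^{r'}t^{1-r'}\le C_3\Sigma_\delta(1+\delta t^{-\lambda_1}).
\]

Take $A=\min\{1,1/(2C_3)\}$. By Step 1, Step 2 applies at $x=\gamma(0)$ for a.e.\ $\gamma$. Inequality \eqref{nontan} holds at every Lebesgue point of $u$. The set of these points does not depend on $x$, so \eqref{nontan} holds at $(t,\gamma(t))$ for a.e.\ $t$. By \eqref{paths} and the boundedness of $u$ near $T/2$, we have $Y(t)\le u(t,\gamma(t))+C$. Therefore $\Sigma_\delta\le K+C+\frac12\Sigma_\delta$. Letting $\delta\to0$ shows that $Y$ is bounded.
\end{proof}

\subsection{Uniqueness for diffuse measures}

Let $(\varphi,\alpha)$ be a subsolution with $\varphi\in L^\infty(\Omega)$ and $\alpha\in L^{q'}(\Omega)$. Let $(m,v)$ be a flow of finite cost. By Lemma \ref{lem:ibp}, the function $t\mapsto\int\varphi(t)m(t)+\int_0^t\!\int m(L+\alpha)$ is nondecreasing. So the limit
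\[\langle\varphi,m\rangle=\lim_{t\to0}\int\varphi(t)m(t)\]
exists.

\begin{lemma}\label{lem:reflect}
If two flows of finite cost satisfy $m(0)=\tilde m(0)$, then $\langle\varphi,m\rangle=\langle\varphi,\tilde m\rangle$.
\end{lemma}

\begin{proof}
Form a flow which runs out along $\tilde m$, comes back, and then follows $m$. That is, take $\tilde m(t)$ on $(0,h)$, $\tilde m(2h-t)$ with reversed velocity on $(h,2h)$, and $m(t-2h)$ afterwards. The monotonicity above, applied to this flow, gives
\[
\langle\varphi,\tilde m\rangle\le\fint_\e^{2\e}\!\int\varphi(t+2h)\,m(t)\dd t+C\mathcal E+\|\alpha\|_{q'}\mathcal E^{1/q},\qquad\mathcal E=2\int_0^h\!\!\int\tilde e+\int_0^{2\e}\!\!\int e .
\]
Let $h\to0$, using the continuity of translations in $L^{q'}$, and then let $\e\to0$. We get $\langle\varphi,\tilde m\rangle\le\langle\varphi,m\rangle$. Now exchange the two flows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(i)]
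Let $(u_i,m_i)$, $i=1,2$, be weak solutions, with associated $v_i$, $f_i$, $\eta_i$ and $\mathsf c_i$. On $\Gamma\times\{1,2\}$ consider $\PP=\frac12\sum_i\eta_i\otimes\delta_i$. By Proposition \ref{prop:individual}, the sets $X_n=\{(\gamma,i):\mathsf c_i(\gamma)\le n\}$ increase to a set of full measure.

For Borel $g:X_n\to[0,1]$, let $m_g(t)$ be the image of $g\PP$ under $(\gamma,i)\mapsto\gamma(t)$. It is a sum of two flows of finite cost. By convexity it is itself the density of a flow of finite cost.

\emph{Step 1. The initial value of $u_j$ along a curve depends only on the starting point.} Fix $j\in\{1,2\}$ and $k\in\mathbb N$. Let $\varphi$ be the truncation of $u_j$ to $[-k,k]$, and let $\alpha=f_j\one_{\{|u_j|<k\}}$. By \eqref{chain} and $H(x,0)\le0$, the pair $(\varphi,\alpha)$ is a subsolution. By \eqref{trunc}, $\alpha\in L^{q'}(\Omega)$.

Hence $L+\alpha$ is integrable along $\PP$-a.e.\ curve of $X_n$. By \eqref{paths}, $\varphi(t,\gamma(t))$ has a limit $\Phi$ as $t\to0$, and $\langle\varphi,m_g\rangle=\int\Phi g\dd\PP$.

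Let $\hat g$ denote the conditional expectation of $g$ given $\gamma(0)$, with respect to $\PP|_{X_n}$. Then $m_g(0)=m_{\hat g}(0)$, so Lemma \ref{lem:reflect} gives
\[\int\Phi g\dd\PP=\int\Phi\hat g\dd\PP=\int\hat\Phi g\dd\PP.\]
As $g$ is arbitrary, $\Phi$ agrees a.e.\ on $X_n$ with a Borel function $\Phi_n(\gamma(0))$. Then $\Phi=\limsup_n\Phi_n(\gamma(0))$ holds $\PP$-a.e.

Letting $k\to\infty$, we obtain a Borel function $U_j:\T^d\to[-\infty,\infty]$ such that
\[
u_j(t,\gamma(t))\to U_j(\gamma(0))\quad\text{as }t\to0,\qquad\text{for $\eta_1$-a.e.\ and $\eta_2$-a.e.\ }\gamma .
\]
Since $\mathsf c_j<\infty$ holds $\eta_j$-a.e., \eqref{paths} shows that $U_j$ is finite $m_0$-a.e.

\emph{Step 2. The Lasry--Lions argument.} Let $z=u_2-u_1$ and $\Theta=\arctan$. Put
\[R_{ji}=H(x,\nabla u_j)+L(x,v_i)+v_i\cdot\nabla u_j\ge0.\]
By \eqref{paths}, $\frac{\dd}{\dd t}z\ge R_{21}+f_1-f_2$ along $\eta_1$-a.e.\ curve, and $\frac{\dd}{\dd t}(-z)\ge R_{12}+f_2-f_1$ along $\eta_2$-a.e.\ curve. Apply \eqref{chain}, integrate and add:
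\[
\frac{\dd}{\dd t}\int\Theta(z)(m_1-m_2)\ge\int\Theta'(z)\big[(f_1-f_2)(m_1-m_2)+R_{21}m_1+R_{12}m_2\big]\ge0 .
\]
By Step 1 and dominated convergence, $\int\Theta(z)m_i\to\int\Theta(U_2-U_1)\dd m_0$ as $t\to0$, for both values of $i$. So the nondecreasing function $\int\Theta(z)(m_1-m_2)$ tends to $0$ at $t=0$. By time reversal it also tends to $0$ at $t=T$, and hence it vanishes.

Since $\Theta'>0$ and $f$ is strictly increasing, $m_1=m_2$. Moreover $R_{21}=0$ on $\{m_1>0\}$, that is, $v_1=v_2$ there. If $H$ is strictly convex, then $D_\xi H(x,\cdot)$ is injective, so $\nabla u_1=\nabla u_2$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
The lower bound and the last assertion follow from Proposition \ref{prop:nec}. If $Im_0,Im_T\in L^p$, the data are diffuse. Every weak solution then has the density and velocity of the solution in Proposition \ref{prop:suff}.
\end{proof}

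\subsection{Non-uniqueness for a Dirac mass}

We first build a degenerate problem with two self-similar flows, one sending more mass to the right and one more to the left. We then show that the asymmetry survives when strict convexity is restored.

\begin{proof}[Proof of Theorem \ref{thm:unique}(ii)]
Identify $\T$ with $[-\frac12,\frac12)$, and fix $T$ with $3(2T)^{1/3}<\frac12$. The normalization \eqref{norm} only adds a constant to $\cB$, so we do not impose it here.

\emph{Step 1. A degenerate problem.} Define even continuous functions $U$ and $a$ by
\[
\begin{array}{c|ccc}
&|y|\le1&1\le|y|\le2&|y|\ge2\\\hline
U(y)&\frac53-\frac{y^2}6&\frac3{2|y|}&\big(\frac{17}{12}-\frac{y^2}6\big)_+\\[3pt]
a(y)&\frac{5-y^2}9&\frac4{9y^4}&\big(\frac{17}{36}-\frac{y^2}9\big)_+
\end{array}
\]
Let $\phi_1=a^{1/4}(1+\one_{[1,2]})$, $\phi_2(y)=\phi_1(-y)$ and $N=\int_\R\phi_1$. Let $g(s)=\max\{\min\{s^4,\frac49\},\frac{s^4}{16}\}$. We have $y^4a(y)\le\frac49$, with equality for $1\le|y|\le2$. Hence $g(|y|\phi_i(y))=y^4a(y)$ for $i=1,2$. Set
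\[
L_0(x,v)=\max\Big\{\frac{v^2}2,\ \frac{3|v|}{2x^2}-\frac4{9x^4}\Big\},\qquad f_0(x,m)=x^{-4}g(N|x|m).
\]
These extend continuously to $x=0$ by $v^2/2$ and $N^4m^4$. They satisfy $v^2/2\le L_0\le Cv^2$ and $f_0\asymp m^4$. The second entry of the maximum is the larger one exactly when $\frac13<x^2|v|<\frac83$. So the Hamiltonian $H_0$ of $L_0$ satisfies
\[
H_0(x,\xi)=\frac{\xi^2}2\ \text{ if }x^2|\xi|\notin\Big(\frac13,\frac83\Big),\qquad H_0\Big(x,\pm\frac3{2x^2}\Big)=\frac4{9x^4}.
\]

For $0<t<2T$ and $y=xt^{-1/3}$, put
\[
u^0=t^{-1/3}U(y),\qquad\alpha^0=t^{-4/3}a(y),\qquad v^0=\frac x{3t},\qquad m^i=N^{-1}t^{-1/3}\phi_i(y).
\]
Note that $x^2|v^0|=|y|^3/3$. For $1<|y|<2$ we have $u^0=\frac3{2|x|}$. Elsewhere in $\{U>0\}$ we have $\partial_xu^0=-v^0$. Direct substitution now gives
\[-\partial_tu^0+H_0(x,\partial_xu^0)\le\alpha^0\quad\text{a.e.}\]
Where $a>0$ this is an equality, and $v^0$ attains the supremum defining $H_0(x,\partial_xu^0)$. Finally, $(m^i,v^0)$ solves the continuity equation, and $f_0(x,m^i)=\alpha^0$.

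\emph{Step 2. Restoring strict convexity.} Let
\[L=L_0+x^2v^2,\qquad f=f_0+x^2m^4,\]
and let $H$ be the Hamiltonian of $L$. For every $x$, including $x=0$, the function $L$ is strictly convex in $v$ and $f$ is strictly increasing in $m$. So (H1)--(H2) hold with $r=2$ and $q=5$.

Fix $i$ and $\delta\in(0,T)$. Let $(m_\delta,v_\delta)$ be the minimizer from $m^i(\delta)$ to $m_T=1$ given by Proposition \ref{prop:suff}. From here on $u^0$, $\alpha^0$, $v^0$ and $y$ are evaluated at time $t+\delta$. Let $F_0$ and $\cB_0$ be built from $f_0$ and $L_0$, and set
\begin{align*}
\cR(m,v)&=mL_0(x,v)+F_0(x,m)+F_0^*(x,\alpha^0)+m(\partial_tu^0+v\partial_xu^0)\\
&\ge m\big(L_0(x,v)+H_0(x,\partial_xu^0)+v\partial_xu^0\big)\ge0 .
\end{align*}
Since $u^0$ is Lipschitz, $\iint\cR-\cB_0$ takes the same value on all flows of finite cost with these endpoints.

Let $(\tilde m,\tilde v)$ be the flow which equals $(m^i(t+\delta),v^0)$ for $t\le T/2$, and then reaches $m_T$ at a cost bounded independently of $\delta$. It exists by Proposition \ref{prop:suff}. By Step 1, $\cR(\tilde m,\tilde v)=0$ for $t<T/2$, so $\iint\cR(\tilde m,\tilde v)\le C$. Also
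\[0\le(\cB-\cB_0)(\tilde m,\tilde v)\le C+C\int_0^{2T}t^{2/3}\,t^{-4/3}\dd t\le C.\]
Since $\cB_0(m_\delta,v_\delta)\le\cB(m_\delta,v_\delta)\le\cB(\tilde m,\tilde v)$, we conclude that
\[\iint\cR(m_\delta,v_\delta)\le C,\]
uniformly in $\delta$.

\emph{Step 3. The asymmetry persists.} Take $\chi\in C_c^1(0,\frac52)$ with $\chi\ge0$ and $\chi=1$ on $[1,2]$. Where $\chi'(y)\ne0$ we have $\partial_xu^0=-v^0$ and $H_0(x,\partial_xu^0)=\frac12(v^0)^2$. So $\cR(m,v)\ge\frac12m(v-v^0)^2$ there. The continuity equation gives
\[
\frac{\dd}{\dd t}\int\chi(y)\,m_\delta=(t+\delta)^{-1/3}\int\chi'(y)(v_\delta-v^0)\,m_\delta .
\]
By Step 2 and the Cauchy--Schwarz inequality,
\[\Big|\int\chi(y)\,m_\delta(t)-N^{-1}\int_\R\chi\phi_i\Big|\le Ct^{1/6}.\]
Let $\delta\to0$. Corollary \ref{cor:stab} yields a weak solution from $\delta_0$ to $1$ such that
\[
\lim_{t\to0}\int\chi(xt^{-1/3})\,m(t,x)\dd x=N^{-1}\int_\R\chi\phi_i .
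\]
The right side is different for $i=1$ and $i=2$.
\end{proof}

\section{Open questions and further directions}\label{sec:open}

$\bullet$ The example in Theorem \ref{thm:unique}(ii) relies on the dependence of $H$ and $f$ on $x$. We do not know whether uniqueness holds for all measures in the model case $H=|\xi|^r$, $f=m^{q-1}$ with $r\le d(q-1)$. The critical case $r=d(q-1)$ with measures that are not diffuse is also left open for general $H$ and $f$.

\medskip

$\bullet$ We prove that $u$ is locally bounded, but not that it is continuous or that $m$ is bounded. We have also not extended the Sobolev estimates of \cite[Theorem 1.4]{GMST} to the present range of exponents.

\medskip

$\bullet$ Our proofs are written for the torus and without diffusion. It would be natural to look for versions of Theorems \ref{thm:exist}--\ref{thm:cost} on $\R^d$, the setting of \cite{OPS}, and for second order systems.

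\end{document}
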